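\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\ca{{\mathcal A}}
\def\md{{\mathcal D}}
\def\abs#1{\left|#1\right|}
\def\set#1{\left\{#1\right\}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\title[Euler characteristics of discriminants and their symmetries]
{Euler characteristics of discriminants of reflection groups under all linear symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $G$ be an irreducible complex reflection group and $F$ the Milnor fibre of
its discriminant. Denham and Lemire expressed the Euler characteristic of $F$,
equivariant for $G$ and the monodromy, in terms of permutation characters, and
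found case by case that the coefficients are $0$ or $\pm1$. We extend both
results to every larger group of linear symmetries of $F$. We also give a closed
formula for their coefficients, proved without the classification. The same
method gives a sharp bound on the monodromy eigenvalues in the homology of $F/G$.
\end{abstract}
\maketitle

\section{Summary}
Let $G\neq1$ be an irreducible finite reflection group on $V=\C^\ell$, and $\ca$
its set of mirrors. For $H\in\ca$, choose a linear form $\alpha_H$ defining $H$,
and write $e_H$ for the order of the pointwise stabilizer of $H$. The
discriminant is $\delta=\prod_H\alpha_H^{e_H}$. More generally, let $f$ be a
homogeneous invariant of degree $m$ whose zero set is the union of the mirrors,
and put $F=f^{-1}(1)$. The group $C_m$ of $m$th roots of unity acts on $F$ by
scalars and realizes the monodromy. A finite group $\Gamma$ acting on $F$ has a
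virtual character
$$
\chi_\Gamma(F)=\sum_{p\geq0}(-1)^p[H_p(F,\C)].
$$

Denef and Loeser~\cite{delo95} used Springer's regular elements~\cite{spr74} to
find the monodromy zeta function of the discriminant. Denham and
Lemire~\cite{dl02} refined this by writing $\chi_{G\times C_m}(F)$ as a
combination of characters induced from cyclic groups. Their coefficients are
given by a M\"obius sum. Evaluating it along the Shephard--Todd list, they found
that it is always $0$ or $\pm1$. They asked for a conceptual proof of this, and
proposed enlarging $G$ to its normalizer. Dimca and Lehrer~\cite[\S2]{dile}
extended the decomposition to other additive invariants and gave a case-free
derivation of the M\"obius sum. That sum still has to be evaluated group by group
to see that it is so small.

We answer both questions. Theorem~\ref{th:main} decomposes $\chi_\Gamma(F)$,
with explicit coefficients $0,\pm1$, for {\em every} group $\Gamma$ of linear
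symmetries of $f$ that contains $G$ and $C_m$. Theorem~\ref{th:cases} replaces
the M\"obius sum by a closed formula in the sum $\sigma$ of the degrees and the
sum $\sigma^*$ of the codegrees. Its proof uses no classification, and it shows
that $G_{27}$ must be added to the list of groups with nonzero coefficient in
\cite{dl02}.

The reason for the bound is a gap. The multiplicities of the monodromy
eigenvalues in the Euler characteristic of $F/G$ have a product as their
generating function (Theorem~\ref{th:series}), and they vanish between $\sigma^*$
and $\sigma$. The gap persists in homology: for $f=\delta$ and every eigenvalue
$\lambda$ on $H_\bullet(F/G,\C)$, the order of $-\lambda$ is at most
$2(\sigma+\sigma^*)/(\sigma-\sigma^*)$, and this bound is always attained
(Theorem~\ref{th:homology}). This homology has been computed for particular
groups and families in \cite{cpss99,cm14,mar16,gar23}.

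\section{Springer's theory for groups of symmetries}\label{sec:spr}
We first fix notation; see \cite[Chapter 6]{ot} for the facts quoted. Let $M$ be
the complement of the mirrors and $U$ its image in $\P(V)$. Vectors in $M$ are
called {\em regular}. The stabilizers $G_x$, called {\em parabolic subgroups},
are generated by reflections, so $G$ acts freely on $M$.

Let $\pi\colon V\to E=V/G$ be the quotient map. Basic invariants make $E$ a
graded vector space whose weights are the degrees $d_1,\dots,d_\ell$. We have
$\abs G=\prod d_i$, and the centre of $G$ has order $z=\gcd\set{d_i}$.

The invariant vector fields have a homogeneous basis $\theta_1,\dots,\theta_\ell$
over $\C[V]^G$. Its degrees $d_1^*\leq\dots\leq d_\ell^*$ are the codegrees, where
linear fields have degree $0$. They are multiples of $z$. The $\theta_i$ are also
a $\C[V]$-basis of the module $D(\ca)$ of vector fields tangent to the mirrors.
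Irreducibility means that $d_1^*=0$ and the other codegrees are positive. Also
\begin{equation}\label{eq:chiU}
\chi(U)=\prod_{i\geq2}(-d_i^*).
\end{equation}
The sums of the degrees and of the codegrees are
$\sigma=\ell+\sum_H(e_H-1)$ and $\sigma^*=\abs\ca-\ell$. Thus
\begin{equation}\label{eq:sigma}
\sigma+\sigma^*=\deg\delta,\qquad \sigma-\sigma^*=2\ell+\sum_H(e_H-2)>0.
\end{equation}

Let $K$ be a finite subgroup of $GL(V)$ normalizing $G$. We may choose the basic
invariants and the $\theta_i$ to span $K$-stable spaces. Then $K$ acts linearly
on $E$ and on the span $\Theta$ of the $\theta_i$, preserving the gradings. For
cyclic $K$ the next result is known
\cite{spr74,delo95,leh95,lespr99}; see also \cite{blm06}. We need noncyclic
groups too, so we include a proof, which follows the same lines.

\begin{proposition}\label{prop:spr}
Suppose that $K$ fixes a regular vector, and let $G_K=C_G(K)$.
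\begin{enumerate}
\item[(a)] The $K$-modules $V$, $E$ and $\Theta$ are isomorphic.
\item[(b)] $G_K$ acts faithfully on $V^K$ as a reflection group, and
$V^K/G_K=E^K$. So its degrees are the weights of $E^K$.
\item[(c)] Its mirrors are the spaces $H\cap V^K$, for $H\in\ca$.
\item[(d)] Its codegrees are the degrees of $\Theta^K$. In particular, $G_K$ is
irreducible.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (a) and (b) will not use the irreducibility of $G$. Let $v\in V^K$ be
regular. The derivative $V\to E$ of $\pi$ at $v$ and evaluation $\Theta\to V$ at
$v$ are equivariant isomorphisms. This proves (a).

By (a), the finite map $V^K\to E^K$ is onto. If $y$ and $gy$ both lie in
$V^K\cap M$, then $kgk^{-1}y=gy$ for all $k\in K$, so $g\in G_K$. Hence
$V^K/G_K\to E^K$ is finite and birational, and so is an isomorphism. The group
$G_K$ acts freely on $V^K\cap M$ and has polynomial invariants, which gives (b).

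For (c), it remains to show that each $x\in V^K-M$ has a nontrivial stabilizer
in $G_K$. Write $V=X\oplus X'$, where $X=V^{G_x}$ and $X'$ is its $G_x$-stable
complement. Both summands are $K$-stable. The $X'$-component of $v$ is nonzero,
fixed by $K$, and regular for $G_x$. All degrees of $G_x$ on $X'$ exceed $1$, so
(b) shows that $C_{G_x}(K)\neq1$.

For (d), a homogeneous basis of $\Theta^K$ restricts to $\dim V^K$ vector fields
on $V^K$. They are tangent to the mirrors of $G_K$, and their determinant $J$
vanishes nowhere else. By Saito's criterion, it suffices to show that $J$
vanishes to order at most one along each mirror $H'$ of $G_K$. Take $x$ generic
in $H'$, with $X$ and $X'$ as above. Then $X^K=H'$, and $(X')^K$ is a line. Let
$h=\prod_{H\not\ni x}\alpha_H$. This semi-invariant of $K$ is invariant, since
$h(x)\neq0$.

Multiply by $h$ the constant fields given by a basis of $H'$, and the linear
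field given by the projection $V\to X'$. We obtain $K$-invariant elements of
$D(\ca)$ whose determinant on $V^K$ vanishes to order one along $H'$. If
$\sum p_i\theta_i$ is one of them and $y\in V^K$ is regular, then
$\sum p_i(y)\theta_i\in\Theta$ is fixed by $K$, because its value at $y$ is. So
on $V^K$ these fields are polynomial combinations of elements of $\Theta^K$, and
$J$ divides their determinant. Finally, the degree zero part of $\Theta^K$ is
spanned by the Euler field, so $G_K$ is irreducible.
\end{proof}

An integer $d\geq1$ is {\em regular} if some $g\in G$ has a regular eigenvector
whose eigenvalue $\zeta$ has order $d$. Such a $d$ divides $m$, since $f$ is
invariant. Put $K_d=\langle\zeta^{-1}g\rangle$ and $G(d)=G_{K_d}$, and let $U(d)$
be the projective complement for $G(d)$. The degrees and codegrees of $G(d)$ are
those of $G$ that are divisible by $d$. Part (a) gives an equality of multisets
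\begin{equation}\label{eq:multiset}
\set{\zeta^{d_i}}=\set{\zeta^{-d_i^*}}.
\end{equation}
We also need the criterion of Lehrer and Springer, which has a case-free proof
due to Lehrer and Michel.

\begin{theorem}[\cite{lespr99,lm03}]\label{th:lm}
An integer $d\geq1$ divides at least as many codegrees as degrees. The two numbers
are equal if and only if $d$ is regular.
\end{theorem}

\section{Euler characteristics}\label{sec:ec}
\begin{definition}
For a finite group $N\subset GL(W)$, let $\overline N$ be its image in $PGL(W)$.
Define $c(N)$ to be the Euler characteristic of the space of free
$\overline N$-orbits in $\P(W)$.
\end{definition}

Let $\md$ be the set of regular numbers $d$ for which the centre of $G(d)$ has
order $d$. It contains $z$, and $z\mid d\mid m$ for all $d\in\md$. The group
$G\times C_m$ acts on $F$ through $GC_m\subset GL(V)$, and the main theorem of
\cite{dl02} reads
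\begin{equation}\label{eq:dl}
\chi_{GC_m}(F)=\sum_{d\in\md}a_dI_d,\qquad a_d=c(G(d)),\quad
I_d=1\uparrow_{K_d}^{GC_m}.
\end{equation}
Our main result removes the restriction on the group.

\begin{theorem}\label{th:main}
Let $\Gamma$ be any subgroup of $\set{\gamma\in GL(V):f\circ\gamma=f}$ that
contains $G$ and $C_m$. Then $\Gamma$ is finite, and
$$
\chi_\Gamma(F)=\sum_K a_K\,1\uparrow_K^\Gamma,\qquad a_K\in\set{0,1,-1},
$$
where $K$ runs over the stabilizers of points of $F$, up to conjugacy.

Here $a_K=c(N_K)$, where $N_K$ is the group induced on $V^K$ by $N_\Gamma(K)$.
There is one exception: if $\ca$ has type $D_4$, $\overline\Gamma$ is the image of
the group of type $F_4$, and $K$ is generated by a reflection, then $a_K=1$.
\end{theorem}

Proposition~\ref{prop:values} evaluates $c(N_K)$ by reducing, in all but four
cases, to a reflection group. For these we have a closed formula.

\begin{theorem}\label{th:cases}
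We have $c(G)=(-1)^{\ell-1}$ if
\begin{enumerate}
\item[(a)] $\gcd(\sigma,\sigma^*)=z$, or
\item[(b)] $\sigma-\sigma^*=2z$, and $z$ occurs more often as a degree than as a
codegree.
\end{enumerate}
In all other cases $c(G)=0$.
\end{theorem}

So each $a_d$ in \eqref{eq:dl} can be read off from the degrees and codegrees
divisible by $d$. For an integer $k$, put
$$
\chi_k=\sum_{d\in\md,\ d\mid k}a_d.
$$
Taking $G$-invariants in \eqref{eq:dl} shows that $\chi_k$ is the multiplicity of
the eigenvalue $e^{2\pi ik/m}$ in the Euler characteristic of $F/G$. The numbers
$\chi_k$ do not depend on $f$.

\begin{theorem}\label{th:series}
There is an identity of power series
$$
\sum_{k>\sigma^*}\chi_kq^k=(-1)^{\ell-1}q^\sigma\,
\frac{\prod_{i\geq2}(1-q^{d_i^*})}{\prod_{i\geq1}(1-q^{d_i})}.
$$
In particular, $\chi_k=0$ for $\sigma^*<k<\sigma$, and $\chi_\sigma=(-1)^{\ell-1}$.
\end{theorem}

The last assertion lifts to homology. Define
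$$
\eta(G)=\frac{2(\sigma+\sigma^*)}{\sigma-\sigma^*}.
$$
For a real group this is the Coxeter number.

\begin{theorem}\label{th:homology}
The number $\eta(G)$ is an integer. Let $f=\delta$, let $\lambda$ be a root of
unity, and let $\nu$ be the order of $-\lambda$. Write $H_\lambda$ for the
$\lambda$-eigenspace of the monodromy on $H_\bullet(F/G,\C)$.
\begin{enumerate}
\item[(a)] If $\nu=1$ or $\nu>\eta(G)$, then $H_\lambda=0$.
\item[(b)] If $\nu=\eta(G)$, then $H_\lambda$ has dimension one and lies in degree
$\ell-1$.
\item[(c)] Suppose $\lambda=e^{2\pi ik/m}$, and $\nu>\eta(G')$ for every
irreducible parabolic subgroup $1\neq G'\neq G$. Then $H_\lambda$ has dimension
$\abs{\chi_k}$ and lies in degree $\ell-1$.
\end{enumerate}
\end{theorem}

\begin{example}
In type $E_8$ we have $\sigma^*=112$ and $\sigma=128$. Taking $k=118$, $116$,
$114$ and $128$ in Theorem~\ref{th:series} gives $a_2=a_4=a_6=0$ and $a_8=-1$.

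The group $G_{27}$ has degrees $6,12,30$ and codegrees $0,18,24$. Since
$\gcd(48,42)=6$, we get $c(G_{27})=1$, and \eqref{eq:dl} becomes $I_{30}+I_6$. The
list and table in the arXiv version of \cite{dl02} omit the term $I_6$. Our value
agrees with Marin's computation~\cite{mar16}, in which the monodromy on the top
homology has characteristic polynomial $(t^{15}-1)(t^2+t+1)$.
\end{example}

Section~\ref{sec:main} deduces Theorem~\ref{th:main} from Theorem~\ref{th:cases}
and the known list of normalizers of reflection groups. Section~\ref{sec:cases},
which is independent of it and case-free, proves Theorems~\ref{th:series} and
\ref{th:cases}. Section~\ref{sec:hom} proves Theorem~\ref{th:homology}.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}
\subsection{Normalizers}
Let $N\subset GL(V)$ be a finite group containing $G$ as a normal subgroup. The
group $T=\C^*N/G$ acts linearly on $E$. Let $S\cong\C^*/C_z$ be the central
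subgroup of $T$ given by the scalars, and put $A=T/S=\overline N/\overline G$. For
regular $x$, the stabilizer of $x$ in $\C^*N$ maps isomorphically onto that of
$\pi(x)$ in $T$. We identify the two. In particular, Proposition~\ref{prop:spr}
applies to any subgroup of $T$ that fixes a point of $M/G$.

For $\ell\geq3$, the normalizer of $G$ in $GL(V)$ is $\C^*\widetilde G$, where
$\widetilde G$ is as follows \cite[Proposition 3.13]{bmm99}.
$$
\begin{array}{|l|l|l|}\hline
G&\widetilde G&\C^*\widetilde G/\C^*G\\ \hline
G(3,3,3)&G_{26}&A_4\\
D_4=G(2,2,4)&F_4&S_3\\
\text{other }G(r,p,\ell),\ r>1&G(r,1,\ell)&\text{cyclic}\\
F_4&F_4\text{ with its graph automorphism}&C_2\\
\text{all others}&G&1\\ \hline
\end{array}
$$
In the first row, the image of $G_{26}$ is the Hessian group
$C_3^2\rtimes SL_2({\bf F}_3)$, and $\overline G=C_3^2\rtimes\set{\pm1}$. The nine
involutions of $\overline G$ are the images of the reflections of $G$. Hence:
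\begin{enumerate}
\item[($*$)] if $G=G(3,3,3)$ and an element of $\overline N$ has order two in $A$,
then its square is the image of a reflection of $G$.
\end{enumerate}

\begin{proposition}\label{prop:values}
We have $c(N)=(-1)^{\ell-1}$ if $\ell\leq2$. If $\ell\geq3$, one of the following
holds:
\begin{enumerate}
\item[(a)] $\overline N=\overline{G'}$ for an irreducible reflection group $G'$,
and $c(N)=c(G')$;
\item[(b)] $(G,A)$ is $(F_4,C_2)$ or $(D_4,C_3)$, and $c(N)=1$;
\item[(c)] $G=G(3,3,3)$, $A$ is $C_2$ or $C_2^2$, and $c(N)=0$.
\end{enumerate}
In particular, $c(N)\in\set{0,1,-1}$.
\end{proposition}
\begin{proof}
The case $\ell=1$ is trivial. For $\ell=2$, as in \cite[\S5]{dl02}, the noncyclic
group $\overline N$ has three nonfree orbits on $\P^1$, so $c(N)=2-3$.

Let $\ell\geq3$. Apart from the pairs in (b) and (c), every subgroup $A$ allowed
by the table is generated by images of reflections of $\widetilde G$. This gives
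(a). For the groups in (b) and (c), Theorem~\ref{th:cases} gives $c(G)=0$. In
case (c), property ($*$) shows that $\overline N$ and $\overline G$ act freely on
the same set, so $c(N)=c(G)/\abs A=0$.

In case (b), let $p=\abs A$, and let $Y$ be the space of free $S$-orbits in $M/G$.
It is also the space of free $\overline G$-orbits in $\P(V)$. As $p$ is prime,
$$
p\cdot c(N)=\chi(Y)-\chi(Y^A)=-\chi(Y^A).
$$
Let $\phi\in T$ be the graph automorphism, of order $p$. A point over $Y^A$ is
fixed by $t\phi$ for a unique $t\in S$, and $t^p=1$. So $Y^A$ is the disjoint
union of $p$ sets $Y_t$, where $Y_t$ is the part of $Y$ coming from $E^{t\phi}$.

For $F_4$, the element $\phi$ acts on the invariants of degrees $2,6,8,12$ by
$1,-1,1,-1$. For $D_4$, it acts on those of degrees $2,4,4,6$ by
$1,\omega,\omega^2,1$, where $\omega$ has order $3$ \cite[\S6]{spr74}. The spaces
$E^{t\phi}$ are therefore planes. Their weights are $(2,8)$ and $(6,8)$ for $F_4$,
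and $(2,6)$, $(4,6)$ and $(4,6)$ for $D_4$. Each plane meets $M/G$, because $8$ is
regular for $F_4$ and $6$ is regular for $D_4$. By Proposition~\ref{prop:spr},
each is the orbit space of an irreducible group of rank two whose centre has order
$2=z$. Thus $\chi(Y_t)=-1$ for each $t$, and $c(N)=1$.
\end{proof}

\subsection{Reduction to a normal subgroup}
Let $\Gamma$ be as in Theorem~\ref{th:main}. It permutes $\ca$. An element that
preserves every mirror is a linear vector field in $D(\ca)$, hence a scalar, hence
in $C_m$. So $\Gamma$ is finite.

Let $G^+$ be generated by the reflections of $\Gamma$ whose mirrors lie in $\ca$.
It contains $G$ and is normal in $\Gamma$. Suppose $G^+$ had an orbit
$\mathcal C$ of mirrors outside $\ca$. The semi-invariant
$\prod_{H\in\mathcal C}\alpha_H$ would be fixed by each generator, since it does
not vanish identically on that generator's mirror. But it is not fixed by a
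reflection with mirror in $\mathcal C$. So the mirrors of $G^+$ are those of $G$.
Replacing $G$ by $G^+$, we assume from now on that $G$ is normal in $\Gamma$, and
we use the notation above with $N=\Gamma$. An element of $\C^*\Gamma$ that fixes a
point of $F$ preserves $f$, so it lies in $\Gamma$.

\subsection{The coefficients}
Let $F_K$ be the set of points of $F$ whose stabilizer is exactly $K$, and define
$a_K=\chi(F_K/N_\Gamma(K))$. By the Lefschetz formula for maps of finite order,
$\chi_\Gamma(F)(\gamma)=\chi(F^\gamma)$. The fibre of $F^\gamma\to F/\Gamma$ over
a point of $F_K/N_\Gamma(K)$ is $(\Gamma/K)^\gamma$. Additivity of the Euler
characteristic gives $\chi_\Gamma(F)=\sum a_K\,1\uparrow_K^\Gamma$.

Fix a stabilizer $K$. The group $N_K=N_\Gamma(K)/K$ acts faithfully on $V^K$. It
contains $G_K$ as a normal subgroup, and its scalars are exactly $C_m$. By
Proposition~\ref{prop:spr}(c), the free $N_K$-orbits on $F^K$ are identified with
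the free $\overline{N_K}$-orbits on $\P(V^K)$. A point of $F^K$ with stabilizer
$K'$ in $\Gamma$ has stabilizer $N_{K'}(K)/K$ in $N_K$. Therefore $a_K=c(N_K)$,
which is $0$ or $\pm1$ by Proposition~\ref{prop:values}, unless
$$
\text{there is a stabilizer $K'\supsetneq K$ with $N_{K'}(K)=K$.}
$$

Suppose there is such a $K'$. Then $0\neq V^{K'}\subsetneq V^K\subsetneq V$, so
$\dim V^K\geq2$ and $\ell\geq3$. The central subgroup $K'\cap S$ lies in $K$. So
the image of $K'$ in $A$ has a proper self-normalizing subgroup, and is not
nilpotent. By the table, $K'$ maps onto $A$, and $(G,A)$ is $(G(3,3,3),A_4)$ or
$(D_4,S_3)$.

In the first case, ($*$) shows that $K'\cap S$, and hence $K$, contains a scalar
multiple of a reflection of $G$. The fixed space of this element contains a
regular vector, so it is a line. This contradicts $\dim V^K\geq2$.

In the second case, $T=S\times S_3$ and $E=E_2\oplus E_4\oplus E_6$. Here $S_3$
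acts trivially on the lines $E_2$ and $E_6$, and irreducibly on the plane $E_4$.
Since $K'S=T$, the group $K'$ contains $[T,T]=C_3$. So it is the stabilizer of a
point of $E_2\oplus E_6$, and $K'=(K'\cap S)\times S_3$. If $K'\cap S\neq1$, its
fixed space is the line $E_6$, again contradicting $\dim V^K\geq2$. Thus $K'=S_3$,
and $K$ is generated by a short reflection of $F_4$.

Now $N_T(K)=S\times K$. The free $S$-orbits in $E^K\cap M/G$ have stabilizer $K$,
except for those in $E^{K'}$. The group $G_K$ has type $B_3$, and $G_{K'}$ has
degrees $2,6$. Both have centre of order $2$. Theorem~\ref{th:cases} gives
$$
a_K=c(G_K)-c(G_{K'})=0-(-1)=1.
$$
This completes the proof of Theorem~\ref{th:main}.\qed

\begin{rem}
The values of the character are governed by twisted regular elements, as
anticipated in \cite{dl02}. If $\gamma$ fixes no regular vector, then
$\chi_\Gamma(F)(\gamma)=0$. Otherwise, by \eqref{eq:chiU} and
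Proposition~\ref{prop:spr}, it equals $m\prod(-d_i^*)$, taken over the positive
degrees of $\Theta^\gamma$.
\end{rem}

\begin{rem}
The bound on $a_K$ fails for reducible groups. Take $G=\set{\pm1}^4$ and
$f=(x_1x_2x_3x_4)^2$. Let $\Gamma$ be generated by $G$, $C_8$ and the Klein
four-group permuting the coordinates regularly. On the torus $U/G$, each of the
three involutions has a fixed set of Euler characteristic $0$, and these sets meet
in four common points. So the trivial subgroup has coefficient $2\cdot4/4=2$.
\end{rem}

\section{Proof of Theorems~\ref{th:series} and \ref{th:cases}}\label{sec:cases}
In this section $f=\delta$, so $m=\sigma+\sigma^*$.

\subsection{The generating function}
We recall a relation from \cite[\S4]{dl02}: for regular $d$,
\begin{equation}\label{eq:orb}
\frac{\chi(U(d))}{\abs{G(d)}}=\sum_{e\in\md,\ d\mid e}\frac{a_e}{e}.
\end{equation}
Indeed, $U(d)/G(d)$ consists of the $\C^*$-orbits in $M/G$ whose stabilizer is
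$C_e$ for some multiple $e$ of $d$. Those with a given $e$ form a set of Euler
characteristic $a_e$, and each has $\abs{G(d)}/e$ preimages in $U(d)$. If $d$ is
not regular, the sum on the right is empty.

\begin{proof}[Proof of Theorem~\ref{th:series}]
Let $r_e$ be the least multiple of $e$ that exceeds $-\sigma$, and put
$$
\Psi(q)=\frac{\prod_{i\geq2}(1-q^{-d_i^*})}{\prod_{i\geq1}(1-q^{d_i})},\qquad
R(q)=\sum_{k>-\sigma}\chi_kq^k=\sum_{e\in\md}a_e\frac{q^{r_e}}{1-q^e}.
$$
We show that $\Psi=R$. The poles of these functions in $\C^*$ are roots of unity.
Let $\zeta$ have order $d$. If $d$ is not regular, then $R$ has no pole at
$\zeta$. Neither has $\Psi$, because by Theorem~\ref{th:lm} its numerator vanishes
there to at least the same order as its denominator.

If $d$ is regular, put $q=\zeta t$ and let $t\to1$. The factors of $\Psi$ that do
not vanish at $\zeta$ cancel in the limit, by \eqref{eq:multiset}. The denominator
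has one more vanishing factor than the numerator. Using \eqref{eq:chiU} for $G(d)$
and then \eqref{eq:orb}, we get
$$
\lim_{t\to1}(1-t)\Psi(\zeta t)
=\frac{\prod_{i\geq2,\ d\mid d_i^*}(-d_i^*)}{\prod_{d\mid d_i}d_i}
=\sum_{e\in\md,\ d\mid e}\frac{a_e}e
=\lim_{t\to1}(1-t)R(\zeta t).
$$
So $\Psi-R$ has no pole in $\C^*$.

At $q=0$, the function $\Psi$ has order $-\sigma^*$, which exceeds $-\sigma$ by
\eqref{eq:sigma}. The order of $R$ also exceeds $-\sigma$. At infinity both
functions are $O(q^{-\sigma})$, since $r_e-e\leq-\sigma$. Thus $q^\sigma(\Psi-R)$
is a bounded polynomial that vanishes at $0$, and $\Psi=R$. Multiplying by $q^m$
and using $\chi_{k+m}=\chi_k$ gives the theorem.
\end{proof}

\subsection{A primitive eigenvalue near $-1$}
\begin{proof}[Proof of Theorem~\ref{th:cases}]
We use induction on $\ell$. Since $z\mid d\mid m$ for all $d\in\md$,
\begin{equation}\label{eq:prim}
c(G)=a_z=\chi_k\quad\text{whenever }\gcd(k,m)=z.
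\end{equation}
Under condition (a) we may take $k=\sigma$, and then $c(G)=(-1)^{\ell-1}$ by
Theorem~\ref{th:series}. Assume from now on that (a) fails.

Put $w=m/z$, $s=\sigma/z$ and $u=(\sigma-\sigma^*)/z$. These are positive
integers with $s=(w+u)/2$, and $s$ is not prime to $w$. Define
$$
j=\begin{cases}(w+1)/2&\text{if $w$ is odd,}\\
w/2+1&\text{if }w\equiv0\pmod4,\\
w/2+2&\text{if }w\equiv2\pmod4.\end{cases}
$$
Then $j$ is prime to $w$, so $j\neq s$ and $c(G)=\chi_{jz}$. Also
$jz>m/2>\sigma^*$.

Suppose $u\neq2$. As $u\equiv w\pmod2$, we have $j\leq s$, and hence $j<s$. So
$jz$ lies in the gap of Theorem~\ref{th:series}, and $c(G)=0$. Condition (b) fails
here, as required.

Suppose $u=2$. Then $w=2s-2$, and $s$ is even because it is not prime to $w$. So
$w\equiv2\pmod4$ and $j=s+1$. The coefficient of $q^{\sigma+z}$ in
Theorem~\ref{th:series} gives
$$
c(G)=(-1)^{\ell-1}\bigl(\#\set{i:d_i=z}-\#\set{i:d_i^*=z}\bigr).
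$$
It remains to show that $c(G)\in\set{0,(-1)^{\ell-1}}$. Since
$\gcd(\sigma,m)=2z$, we have
$$
(-1)^{\ell-1}=\chi_\sigma=c(G)+a_{2z},
$$
where $a_{2z}$ is taken to be $0$ if $2z\notin\md$. If $2z\in\md$, then
$a_{2z}=c(G(2z))$, and $G(2z)$ is irreducible of some rank $\ell'$. The difference
$\ell-\ell'$ counts the $i$ for which $d_i/z$ is odd. It is positive because
$z=\gcd\set{d_i}$, and it is even because $\sum d_i/z=s$ is even. By induction,
$a_{2z}\in\set{0,(-1)^{\ell-1}}$. The same then holds for $c(G)$.
\end{proof}

\section{Proof of Theorem~\ref{th:homology}}\label{sec:hom}
We keep $f=\delta$ and write $\eta=\eta(G)$, so that
\begin{equation}\label{eq:eta}
\frac{\sigma^*}m=\frac12-\frac1\eta,\qquad\frac\sigma m=\frac12+\frac1\eta.
\end{equation}
A parabolic subgroup is regarded as acting on the orthogonal complement of its
fixed space, for a $G$-invariant Hermitian form.

\begin{lemma}\label{lem:mono}
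If $1\neq G'\neq G$ is an irreducible parabolic subgroup, then
$\eta(G')<\eta(G)$.
\end{lemma}
\begin{proof}
Let $G'$ act on $W$, of dimension $\ell'$, with set of mirrors $\ca'$. If
$\ell'=1$, then $\eta(G')=2<\eta(G)$. So assume $\ell\geq3$.

Suppose first that all $e_H$ have the same value $e$. Then
$\sigma^*/m=(1-\ell/\abs\ca)/e$, and likewise for $G'$. By \eqref{eq:eta} we need
$\abs{\ca'}/\ell'<\abs\ca/\ell$. Let $P_H$ and $P_W$ be the orthogonal projections
onto $H^\perp$ and $W$. By Schur's lemma, $\sum_HP_H$ is the scalar $\abs\ca/\ell$.
Hence
$$
\ell'\abs\ca/\ell=\sum_H{\rm Tr}(P_HP_W)
=\abs{\ca'}+\sum_{H^\perp\not\subset W}{\rm Tr}(P_HP_W).
$$
The last sum is positive. Otherwise each line $H^\perp$ would lie in $W$ or in
$W^\perp$, and $G$ would be reducible.

The groups of rank at least $3$ with unequal $e_H$ are $G_{26}$ and the
$G(r,p,\ell)$ with $r/p\geq3$. By \eqref{eq:sigma}, $\eta(G(r,p,\ell))=2p(\ell-1)+2$
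when $p<r$. The irreducible proper parabolic subgroups of this group are
$G(r,p,k)$ with $k<\ell$, and $S_k$ with $k\leq\ell$, for which $\eta=k$. Finally,
$\eta(G_{26})=6$. Its irreducible parabolic subgroups of rank two are $G_4$ and
$G(3,1,2)$, with $\eta=3$ and $\eta=4$.
\end{proof}

\subsection{Multiplicities}
The multiplicity of $\lambda$ in the Euler characteristic of $F/G$ depends only on
the order of $\lambda$, hence only on $\nu$. It is zero unless $\lambda^m=1$. To
compute it we may take $\lambda=-1$ if $\nu=1$, and
$\lambda=\exp(2\pi i(\frac12+\frac1\nu))$ otherwise. By \eqref{eq:eta} and
Theorem~\ref{th:series}, it vanishes if $\nu=1$ or $\nu>\eta$.

On the other hand, $\lambda=e^{2\pi i\sigma/m}$ has multiplicity $(-1)^{\ell-1}$.
Here $-\lambda=e^{2\pi i/\eta}$ has order at least $\eta$, so its order is exactly
$\eta$. Thus $\eta$ is an integer, and the multiplicity is $(-1)^{\ell-1}$
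whenever $\nu=\eta$.

\subsection{Concentration in one degree}
By these values and Lemma~\ref{lem:mono}, the theorem follows from this claim:
{\em if $\nu=1$, or if $\nu>\eta(G')$ for every $G'$ as in Lemma~\ref{lem:mono},
then $H_\lambda$ lies in degree $\ell-1$.} We prove it by induction on $\ell$,
using a standard argument with nearby cycles (compare \cite{den93} and
\cite[\S6.1]{dim04}). We may work with cohomology.

Let $\Delta$ be the function on $E$ induced by $\delta$. It is a fibration
$M/G\to\C^*$ with fibre $F/G$. Let $L_\lambda$ be the pullback to $M/G$ of the rank
one local system on $\C^*$ with monodromy $\lambda^{-1}$. By the Wang sequence,
$H_\lambda=0$ if and only if $L_\lambda$ has no cohomology. This also applies to
reducible groups. By the K\"unneth formula, $H_\lambda$ vanishes for a product of
reflection groups as soon as it vanishes for one factor.

The shifted nearby cycle complex $\psi_\Delta\C[\ell-1]$ is a perverse sheaf on
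$\Delta^{-1}(0)$ \cite[\S5.2]{dim04}. So is its direct summand $\mathcal P$
belonging to the eigenvalue $\lambda$. Let $x\in V-M$ be nonzero. Near $\pi(x)$,
the function $\Delta$ is a unit times the discriminant of $G_x$, and the latter is
weighted homogeneous. Hence the stalk of $\mathcal P$ at $\pi(x)$ is, up to the
shift, the $\lambda$-eigenspace for $G_x$. Each irreducible factor $G'$ of $G_x$ is
a proper parabolic subgroup of $G$. By induction, part (a) of the theorem holds
for $G'$, so this stalk vanishes.

Thus $\mathcal P$ is supported at the origin. A perverse sheaf supported at a
point lies in degree $0$. Since the stalk at the origin is the $\lambda$-part of
$H^{\bullet+\ell-1}(F/G,\C)$, the claim follows.\qed

\section{Concluding remarks}
Theorem~\ref{th:main} settles the problem of \cite{dl02} for linear symmetries.
Denham and Lemire also suggested adjoining a finite Galois group. That suggestion
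needs to be reformulated. Field automorphisms of $\C$ other than the identity and
conjugation are discontinuous, so one must pass to \'etale cohomology. There the
Galois action need not factor through a finite group: for $G=S_3$ and $f=\delta$,
the variety $F/G$ is an elliptic curve with one point removed.

We have not determined the individual $\Gamma$-modules $H_p(F,\C)$.
Theorem~\ref{th:homology} concerns only their $G$-invariants, and only the
eigenvalues listed there. Some groups of low rank are treated completely in
\cite{dile}.

\end{document}
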